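\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Simple base points of multinets and pencils of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a pencil of complex plane curves of degree $d$ without fixed components, with three completely reducible fibers whose lines are not all concurrent, has at least $cd^2$ transverse base points. Here $c>0$ is an absolute constant. This sharpens the correspondence of Falk and Yuzvinsky between resonance components, multinets, and pencils. The connectedness hypothesis on the pencil can be dropped, and every class of a multinet contains at least $cd$ lines of multiplicity one. In particular all exponents of a multinet equal one, as Falk and Yuzvinsky suspected.
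\end{abstract}
\maketitle

\section{Introduction}

Building on \cite{LY}, Falk and Yuzvinsky \cite{FY} proved that three structures on a line arrangement in $\CP^2$ are equivalent: a global component of the first resonance variety, a multinet, and a connected pencil of curves with at least three completely reducible fibers. Multinets generalize nets by allowing multiplicities, both of lines and of points. In this paper we show that every multinet looks like a net at a definite proportion of its base points.

We fix some notation. A \emph{$(k,d)$-multinet} on an arrangement $\LL$ consists of multiplicities $m\colon\LL\to\mathbb Z_{>0}$, with greatest common divisor one, and a partition into $k\ge3$ classes $\LL_i$ of total multiplicity $d$, subject to two conditions. Let $\X$ be the set of \emph{base points}, where lines of different classes meet. First, the total multiplicity $n_p$ of the lines of $\LL_i$ through $p\in\X$ does not depend on $i$. Second, any two lines of a class are joined by a chain of lines in which consecutive members meet outside $\X$. One has $\sum_p n_p^2=d^2$. We call $p$ \emph{simple} if $n_p=1$. The curves of the associated pencil are then smooth and transverse at $p$. A net is a multinet all of whose base points are simple. A curve is \emph{completely reducible} if it is a product of linear forms.

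Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Suppose a pencil of curves of degree $d$ in $\CP^2$ has no fixed components and has three completely reducible fibers, whose lines do not all pass through one point. Then it has at least $cd^2$ simple base points.
\end{theorem}

This gives a stronger form of the main theorem of \cite{FY}, which is Corollary~3.12 there.

\begin{theorem}\label{equiv}
Let $\LL$ be an arrangement of lines, not all concurrent, and let $k\ge3$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\LL$ supports a global resonance component of dimension $k-1$.
\item[(ii)] $\LL$ supports a $(k,d)$-multinet with at least $cd^2$ simple base points, for some $d$.
\item[(iii)] $\LL$ consists of the components of $k$ completely reducible fibers of a pencil without fixed components.
\end{enumerate}
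Moreover every multinet on $\LL$ satisfies the bound in \textup{(ii)}, and each of its classes contains at least $cd$ lines of multiplicity one. Every pencil as in \textup{(iii)} is connected and has no multiple fibers.
\end{theorem}

The last two sentences answer two questions from Section~3 of \cite{FY}. It is conjectured there that connectedness is automatic in rank three. It is also suspected there that the \emph{exponent} of a class, the greatest common divisor of its multiplicities, is always one. What is proved in \cite{FY}, partly by an inequality going back to Halphen, is that the exponents are pairwise coprime, and that three exponents greater than one must be $2,3,5$.

Later work has mostly concerned the number of classes. Pereira and Yuzvinsky \cite{PY} showed $k\le5$ for $d>1$. Yuzvinsky \cite{Yu}, extending work of Stipins, obtained $k\le4$, with equality only for nets. The preprint \cite{BK} asserts that the Hesse net is the only $4$-net. Together with \cite{Yu} and Stein factorization, this would also give the connectedness conjecture, but it says nothing about multiplicities when $k=3$. Multinets with three classes and nontrivial multiplicities are constructed in \cite{BY}. When $m\equiv1$, Langer's inequality for line arrangements \cite{La} yields $2d$ simple base points by a short count. For general multinets we know of no earlier proof that even one exists. The existence of one appears as a hypothesis in recent work of Suciu \cite{Su}; see Corollary~\ref{milnor}. None of the results in this paragraph is used to prove Theorems~\ref{main} and~\ref{equiv}.

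The order $d^2$ in Theorem~\ref{main} is optimal, since there are at most $d^2$ base points. The constant comes from a compactness argument, and we obtain no explicit value for it. It cannot exceed $1/4$ (Example~\ref{monomial}).

The proof combines two ideas. One is to choose a Hermitian product in which the lines form a tight frame, and to add up squared inner products one intersection point at a time. This is the method by which de Borbon and Panov \cite{dBP} prove that the Hirzebruch quadratic form is nonpositive. The other is a sharp inequality for three fibers of a rational map $\CP^1\to\CP^1$, which holds in all degrees except one.

The paper is organized as follows. In Section~\ref{binary} we prove this inequality. In Section~\ref{exist} we deduce that a simple base point exists, which already settles both questions of \cite{FY}. In Section~\ref{count} we prove Theorem~\ref{main}. Section~\ref{conseq} contains the proof of Theorem~\ref{equiv}, two applications, and an example. In Sections~\ref{binary}--\ref{count} only three classes occur, and $\{i,j,k\}=\{1,2,3\}$.

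\section{Pencils of binary forms}\label{binary}

For a point $x$ of the projective space of a Hermitian space, let $\Pi_x$ be the orthogonal projection onto $x$, and put $t(x,x')=\tr(\Pi_x\Pi_{x'})$. For a probability measure $\nu$ put $P(\nu)=\int\Pi_x\,d\nu$.

Let $W$ be a two-dimensional Hermitian space. Identify $\PP(W)$ with the unit sphere in $\R^3$ in the usual way, so that $t(x,x')=(1+x\cdot x')/2$. Orthogonal points are antipodal. For $u\in\R^3$ with $|u|\le1$, the function $\alpha\mapsto|\alpha|^2(1+u\cdot[\alpha])$ is a positive semidefinite Hermitian form on $W$. If $b(\nu)\in\R^3$ denotes the barycenter of $\nu$, then $\tr P(\nu)P(\nu')=(1+b(\nu)\cdot b(\nu'))/2$.

For a nonzero binary form $f=\alpha_1\cdots\alpha_n\in\operatorname{Sym}^nW$, put
$$\nu(f)=\frac1n\sum_r\delta_{[\alpha_r]},\qquad N(f)=\prod_r|\alpha_r|^{2/n}.$$

\begin{definition}
A triple $(\nu_1,\nu_2,\nu_3)$ is \emph{admissible} if it is a weak limit of triples $(\nu(f_1),\nu(f_2),\nu(f_3))$, where the $f_i$ are nonzero forms of degree $n\ge2$ and $f_1+f_2+f_3=0$. The degree may vary along the sequence.
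\end{definition}

\begin{theorem}\label{local}
Every admissible triple satisfies
$$\sum_{i<j}\tr P(\nu_i)P(\nu_j)\ge1.$$
If equality holds, then two of the measures are point masses at orthogonal points $u,v$. The third is supported on a level set of $t(\,\cdot\,,u)$, and its barycenter lies on the diameter $uv$.
\end{theorem}

Equality holds for $\alpha^n$, $\beta^n$, $-\alpha^n-\beta^n$ with $\alpha\perp\beta$. For $n=1$ the sum can be as small as $3/4$.

Given three forms, write $b_i=b(\nu(f_i))$, $N_i=N(f_i)$, and
\begin{gather*}
V_i=1-|b_i|^2,\qquad t_{ij}=\tfrac12(1+b_i\cdot b_j),\qquad \sigma_k=N_i+N_j-N_k,\\
Y_k=N_i(b_i-b_k)+N_j(b_j-b_k),\qquad
R_k=N_k\Bigl(1+\log\frac{\sqrt{N_i}+\sqrt{N_j}}{\sqrt{N_k}}\Bigr).
\end{gather*}
Note that $V_i$ is the variance of $\nu(f_i)$. We estimate these quantities by a classical device: write a polynomial as a determinant and apply Schur triangularization.

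\begin{lemma}\label{schur}
Suppose $f_1+f_2+f_3=0$ and $n\ge3$. Then $\sigma_k\ge0$, and
\begin{align}
|Y_k|&\le2\sigma_k+\frac{N_k}{N_i+N_j}\sqrt{2N_iN_jt_{ij}V_k},\label{first}\\
2N_k&\le2N_it_{ik}+2N_jt_{jk}+R_kV_k.\label{second}
\end{align}
The same holds for $n=2$ if the square root in \eqref{first} is multiplied by $\sqrt2$.
\end{lemma}

\begin{proof}
Take $k=3$, and let $\E$ denote the average over $r\in\mathbb Z/n$. Write $f_1=\prod\alpha_r$ and $f_2=(-1)^{n-1}\prod\beta_r$, with $|\alpha_r|^2=N_1$ and $|\beta_r|^2=N_2$. After a cyclic shift of the $\beta_r$ we may assume $\E|\langle\alpha_r,\beta_r\rangle|^2\le N_1N_2t_{12}$, because the right side is the mean of the left side over all shifts.

Let $A$ be the matrix with $\alpha_r$ in position $(r,r)$, $\beta_r$ in position $(r+1,r)$, and zeros elsewhere. Then $\det A=-f_3$. The Gram matrix of its rows, as vectors in $W^n$, is $(N_1+N_2)I+\Delta$, where $\Delta$ is the sum of a cyclic shift with weights $\langle\alpha_r,\beta_r\rangle$ and its adjoint. Hence
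$$\tr\Delta=0,\qquad\|\Delta\|\le2\sqrt{N_1N_2},\qquad\tr\Delta^2\le2nN_1N_2t_{12}.$$
For $n=2$ the last bound must be doubled.

A choice of basis of $W$ turns $A$ into a pair of scalar matrices. By the generalized Schur decomposition \cite[Theorem~7.7.1]{GVL}, there are unitary matrices $U,U'$ such that $UAU'$ is triangular. Let $\gamma_r\in W$ be its diagonal entries, $x_r=[\gamma_r]$, and $c_r=|\gamma_r|^2$. The product of the $\gamma_r$ is $f_3$ up to a scalar of modulus one, so
$$\E x_r=b_3,\qquad\E\log(c_r/N_3)=0.$$
Let $\delta_r$ be the diagonal entries of $U\Delta U^*$. An entry is no longer than its row, so
\begin{equation}\label{cap}
\begin{gathered}
c_r\le N_1+N_2+\delta_r\le\bigl(\sqrt{N_1}+\sqrt{N_2}\bigr)^2,\\
\E\delta_r=0,\qquad\E\delta_r^2\le\tfrac1n\tr\Delta^2.
\end{gathered}
\end{equation}
The sum of the values of a Hermitian form over all entries is the same for $A$ and $UAU'$. Therefore, for $|u|\le1$,
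$$\E\,c_r(1+u\cdot x_r)\le N_1(1+u\cdot b_1)+N_2(1+u\cdot b_2).$$
Using $c_r\ge N_3(1+\log(c_r/N_3))$ we get
\begin{equation}\label{master}
N_3(1+u\cdot b_3)\le N_1(1+u\cdot b_1)+N_2(1+u\cdot b_2)+N_3\,\E(1-u\cdot x_r)\log\frac{c_r}{N_3}.
\end{equation}
The case $u=0$ gives $\sigma_3\ge0$.

By \eqref{cap} and concavity of the logarithm,
$$N_3\log\frac{c_r}{N_3}\le\sigma_3+\frac{N_3\delta_r}{N_1+N_2}.$$
Substituting this in \eqref{master} gives
$$-u\cdot Y_3\le2\sigma_3-\frac{N_3}{N_1+N_2}\,\E\,\delta_r\,u\cdot(x_r-b_3),$$
and \eqref{first} follows from the Cauchy--Schwarz inequality.

If $b_3=0$ then \eqref{second} follows from $\sigma_3\ge0$ and $R_3\ge N_3$. Otherwise take $u=b_3/|b_3|$ in \eqref{master}, and use the bound $N_3\log(c_r/N_3)\le2(R_3-N_3)$ from \eqref{cap}. Multiply by $|b_3|$, and add $1-|b_3|$ times the inequality $N_3\le N_1+N_2$. The result is
$$N_3(2-V_3)\le2N_1t_{13}+2N_2t_{23}+2(R_3-N_3)|b_3|(1-|b_3|).$$
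Since $2|b_3|(1-|b_3|)\le V_3$, this proves \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Now let $b_i=b(\nu_i)$, and put
$$S=1+\sum_{i<j}b_i\cdot b_j=2\Bigl(\sum_{i<j}t_{ij}-1\Bigr).$$
We first show that $S\le0$ forces two of the $b_i$ to be opposite unit vectors, in which case $S=0$. After passing to a subsequence, either $n\ge3$ throughout or $n=2$ throughout.

\emph{The case $n\ge3$.} Renumber and rescale the forms so that $N_1\le N_2\le N_3$ and $N_1+N_2=1$. We may assume that the $N_i$ converge, and we keep the same letters for the limits. Lemma~\ref{schur} holds in the limit, with $R_1=0$ if $N_1=0$.

Suppose $S\le0$, and put $s_k=b_i+b_j$. Direct expansion gives $4t_{ij}=|s_k|^2+V_i+V_j$ and $s_k\cdot(b_i-b_k)=|s_k|^2+V_j-S$. Hence
\begin{equation}\label{sY}
|s_k||Y_k|\ge(N_i+N_j)|s_k|^2+N_jV_i+N_iV_j.
\end{equation}
For $i<j$ the right side is at least $N_j|s_k|^2+4N_it_{ij}$, and also at least $|s_k|^2+N_iV_j$. So $|Y_k|^2\ge16N_iN_jt_{ij}$ and $|Y_k|^2\ge4N_iV_j$. With \eqref{first} this yields, for $i<j$,
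\begin{equation}\label{ak}
2(1-a_k)\sqrt{N_iV_j}\le(1-a_k)|Y_k|\le2\sigma_k,\qquad
a_k:=\frac{N_k}{N_i+N_j}\sqrt{\frac{V_k}8}<\frac12.
\end{equation}

Write $N_1=p$, $N_2=q=1-p$, $N_3=1-\sigma$, so that $0\le\sigma\le p\le1/2$. If $\sigma=0$ then $Y_3=0$, and \eqref{sY} gives $s_3=0$ and $V_1=0$, as required. We assume $\sigma=y^2p>0$, with $0<y\le1$, and derive a contradiction.

From $1+\log z\le z$ we have
$$R_1+\frac\sigma2\le\sqrt{pq}+\sqrt{pN_3}+\frac\sigma2\le\frac12+\frac{p+N_3+\sigma}2\le\frac54.$$
Next, $\sqrt p+\sqrt{N_3}\le(1+\sqrt{p/q})\sqrt{N_3}$, and $\log(1+z)\le z-z^2/4$ on $[0,1]$. Also $q\log\sqrt{N_3/q}\le(p-\sigma)/2$ and $\sqrt{pq}\le p+q/4$. So
$$R_2+\frac\sigma2\le q+\Bigl(\sqrt{pq}-\frac p4\Bigr)+\frac p2\le\frac54.$$
Add the inequalities \eqref{second} for $k=1,2$, and use $t_{13}+t_{23}\le1-t_{12}$. This gives $2\sigma(1-t_{12})\le R_1V_1+R_2V_2$, and so
$$2\sigma\le\tfrac12\sigma|s_3|^2+\tfrac54(V_1+V_2).$$
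By \eqref{sY}, $p(V_1+V_2)\le|s_3||Y_3|-|s_3|^2$. Since $p\sigma\le1/4$,
$$2p\sigma\le\tfrac54|s_3||Y_3|-\tfrac98|s_3|^2\le\tfrac{25}{72}|Y_3|^2.$$
Thus $|Y_3|\ge\frac{12}5\sqrt{p\sigma}$, and \eqref{ak} gives $a_3\ge1-5y/6$. In particular $y>1/2$.

Let $\kappa=1/\sqrt{54}$, the maximum of $(1-z)\sqrt{z/8}$ on $[0,1]$. Note that $\kappa<5/36$. We have $a_2\le q\sqrt{V_2/8}$, $a_3=(1-\sigma)\sqrt{V_3/8}$, and $\sigma_2=2p-\sigma$. So \eqref{ak} for $k=3$ and $k=2$ gives
\begin{align*}
a_2(1-a_3)&\le y^2q\sqrt{p/8}\le\kappa y^2,\\
a_3(1-a_2)&\le(2-y^2)(1-\sigma)\sqrt{p/8}\le\kappa(2-y^2)/y.
\end{align*}
The function $a\mapsto a\bigl(1-\kappa y^2/(1-a)\bigr)$ increases on $[0,1/2]$. Therefore
$$\frac5{36}\cdot\frac{2-y^2}y>a_3\Bigl(1-\frac{\kappa y^2}{1-a_3}\Bigr)
\ge\Bigl(1-\frac{5y}6\Bigr)\Bigl(1-\frac{6\kappa y}5\Bigr)>\frac5{36}(6-5y).$$
This says $(2y-1)(y-1)>0$, which is false for $1/2<y\le1$.

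\emph{The case $n=2$.} Let $e_1,e_2$ be an orthonormal basis with $[e_1]=(0,0,1)$. There is an $SU(2)$-equivariant identification of $\operatorname{Sym}^2W$ with $\R^3\otimes\C$ in which $e_1^2=(1,\mathrm i,0)$ and $e_2^2=(-1,\mathrm i,0)$. Then
$$b(\nu(f))=\frac{2\re f\times\im f}{|f|^2+|f\cdot f|}.$$
Indeed both sides are equivariant and unchanged by scaling, and they agree on the forms $e_1^2-\rho^2e_2^2$, $\rho\ge0$.

After a rotation, the three forms lie in a plane $z_3=\mathrm i\epsilon z_2$ with $0\le\epsilon\le1$. The form $(1,0,0)$ has barycenter $0$. Up to scale the other forms in this plane are $(z,1,\mathrm i\epsilon)$, with barycenter
$$\frac{(\epsilon,-\epsilon\re z,-\im z)}M,\qquad 2M=|z|^2+1+\epsilon^2+|z^2+1-\epsilon^2|.$$
Here $M\ge1+(\re z)^2$ and $M\ge\epsilon^2+(\im z)^2$. By the first bound, the first two coordinates form a vector in the disc with diameter from $(0,0)$ to $(\epsilon,0)$. Two such vectors have inner product at least $-\epsilon^2/8$. By the second bound and $M\ge1$, the third coordinate $h$ satisfies $h^2\le(M-\epsilon^2)/M^2\le1/(1+\epsilon^2)$. Since $\sum_{i<j}h_ih_j\ge-\max h_i^2$,
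$$S\ge1-\frac1{1+\epsilon^2}-\frac{3\epsilon^2}8\ge\frac{\epsilon^2}8.$$
If $S\le0$ in the limit, then $\epsilon\to0$, and the limiting barycenters are points $h_i\in[-1,1]$ of one diameter. Now $2S=\prod(1+h_i)+\prod(1-h_i)$, so one $h_i$ is $1$ and another is $-1$.

\emph{The third measure.} Suppose $\nu_1=\delta_u$ and $\nu_2=\delta_v$ with $u\perp v$. Normalize so that $\sum N_i=1$, and pass to limits as before. By \eqref{second}, $N_1\le N_3t_{13}$ and $N_2\le N_3t_{23}$. But $t_{13}+t_{23}=1$ and $N_3\le N_1+N_2$. So $\sigma_3=0$ and
$$\int t(x,u)\,d\nu_3=t_{13}=\frac{N_1}{N_1+N_2}.$$
Also $Y_3=0$ by \eqref{first}, so $b_3$ lies on the diameter $uv$. Now change the Hermitian product by doubling squared lengths on $u$, keeping those on $v$ and keeping $u\perp v$. This doubles $N_1$, fixes $N_2$, and replaces $t=t(x,u)$ by $2t/(1+t)$. The same argument gives
$$\int\frac{2t}{1+t}\,d\nu_3=\frac{2N_1}{2N_1+N_2}=\frac{2t_{13}}{1+t_{13}}.$$
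By strict concavity, $t$ is constant on the support of $\nu_3$.
\end{proof}

\section{Pencils of plane curves and simple base points}\label{exist}

By an \emph{essential triple} we mean three pairwise coprime completely reducible forms $F_1,F_2,F_3$ of degree $d$ in three variables, with $F_1+F_2+F_3=0$, whose lines are not all concurrent. After scaling, the three fibers in Theorem~\ref{main} form an essential triple. Let $\LL_i$ be the set of lines of $F_i$, with multiplicities $m(\ell)$, and let $\X$ be the base locus. We regard a line as a point in the projective space of linear forms.

For $p\in\X$ let $W_p$ be the plane of linear forms vanishing at $p$. The initial form $f_{i,p}$ of $F_i$ at $p$ is a constant times the product of the factors of $F_i$ lying in $W_p$. The $f_{i,p}$ are nonconstant and pairwise coprime, so no two of them cancel. Hence they have a common degree $n_p$, and $f_{1,p}+f_{2,p}+f_{3,p}=0$. Counting intersections, as in \cite[Lemma~2.3]{FY}, gives $\sum_pn_p^2=d^2$, and $\sum_{p\in\X\cap\ell}n_p=d$ for each line $\ell$ of the triple.

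\begin{lemma}\label{balance}
There is a Hermitian product on the space of linear forms for which $\sum_\ell m(\ell)\Pi_\ell=dI$.
\end{lemma}

\begin{proof}
The total multiplicity is $3d$. By the Kempf--Ness theorem \cite{KN} (see \cite[Proposition~2.5 and Lemma~2.10]{dBP}), such a product exists if the weighted arrangement is stable. This means that each line has multiplicity less than $d$, and the lines through each point have total multiplicity less than $2d$.

Let $p\in\X$. Some line misses $p$, so $n_p<d$, and some $\ell\in\LL_3$ misses $p$. The lines of $\LL_1\cup\LL_2$ through $p$ meet $\ell$ in distinct base points, whence $2n_p\le d$. So every line has multiplicity at most $d/2$, and the total at a base point is at most $3d/2$. At any other point the total is at most $d$.
\end{proof}

Fix such a product. Let $\mu_i$ be the probability measure on $\LL_i$ with weights $m(\ell)/d$, and let $\nu_{i,p}=\nu(f_{i,p})$. Choose a base point $p$ at random, with probability $n_p^2/d^2$. Given $p$, choose six lines $\ell_i,\ell_i'$ independently, with $\ell_i$ and $\ell_i'$ distributed according to $\nu_{i,p}$. Two lines of different classes meet in exactly one base point. Consequently, \emph{for $i\ne j$ the lines $\ell_i$ and $\ell_j$ are independent, with laws $\mu_i$ and $\mu_j$.}

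Put $P_i=P(\mu_i)$ and $\tau_p=\sum_{i<j}\tr P(\nu_{i,p})P(\nu_{j,p})$. Since $P_1+P_2+P_3=I$ and $\tr P_i=1$, independence gives
\begin{equation}\label{global}
\E\,\tau_p=\sum_{i<j}\tr P_iP_j=1-\frac12\sum_i\tr\Bigl(P_i-\frac13I\Bigr)^2.
\end{equation}

\begin{theorem}\label{one}
Every essential triple has a simple base point.
\end{theorem}

\begin{proof}
Suppose not. By Theorem~\ref{local} and \eqref{global}, $P_i=I/3$ for all $i$ and $\tau_p=1$ for all $p$. So at each base point two of the $f_{i,p}$ are $n_p$-th powers of orthogonal linear forms. The third then has $n_p\ge2$ distinct factors.

In particular there is a line $\ell$ of multiplicity one, say in $\LL_3$. At each base point on $\ell$ the two powers must be $f_{1,p}$ and $f_{2,p}$. Every line of $\LL_1\cup\LL_2$ meets $\ell$, and so has multiplicity at least two. It follows that $f_{1,p}$ and $f_{2,p}$ are the two powers at every base point. Then every line of $\LL_1$ is orthogonal to every line of $\LL_2$, contradicting $\tr P_1P_2=1/3$.
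\end{proof}

\section{The number of simple base points}\label{count}

Suppose Theorem~\ref{main} is false. Then there is a sequence of essential triples for which the probability that $p$ is simple tends to $0$. By Theorem~\ref{one}, $d\to\infty$. We will pass to a limit and again study the lines of least multiplicity. The new difficulty is that distinct lines can have the same limit.

For each triple, identify the Hermitian space of Lemma~\ref{balance} with $\C^3$. Fix a nonprincipal ultrafilter, and take all limits along it. The ultraproduct of a sequence of finite probability spaces carries a countably additive probability measure, its Loeb measure \cite{Lo}. An \emph{internal} set, meaning an ultraproduct of subsets, has as its measure the limit of their measures. Every measurable set differs from an internal set by a null set. The limit of a sequence of maps to a compact metric space is measurable, and its law is the limit of the laws.

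We apply this to the random choice of $p,\ell_i,\ell_i'$. From now on, lines and base points are elements of the ultraproducts, unless we refer to the \emph{finite stages}. We keep the notation $\mu_i$ for the Loeb measure on the lines of class $i$, and put $\mu=\mu_1+\mu_2+\mu_3$. A line $\ell$ has a limit $\bar\ell\in\PP(\C^3)$, its \emph{position}. Let $\bar\mu_i$ be the law of $\bar\ell_i$. A base point $p$ has a limit plane $\bar W_p$ and limit measures $\bar\nu_{i,p}$ on $\PP(\bar W_p)$. The conditional law of $\bar\ell_i$, given $p$ and the other chosen lines, is $\bar\nu_{i,p}$. We have the following properties.

\begin{enumerate}
\item[(P1)] For $i\ne j$, the lines $\ell_i,\ell_j$ are independent, with laws $\mu_i,\mu_j$.
\item[(P2)] For every measurable set $\Lambda$ of lines of class $i$,
$$\Pr(\ell_i\in\Lambda,\ \ell_i'\ne\ell_i,\ \bar\ell_i'=\bar\ell_i)\le\int_\Lambda\bar\mu_i(\{\bar\ell\})\,d\mu_i(\ell).$$
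\item[(P3)] Every atom of $\bar\mu_i$ has mass at most $1/3$.
\item[(P4)] For almost every $p$ we have $n_p\ge2$, and $(\bar\nu_{1,p},\bar\nu_{2,p},\bar\nu_{3,p})$ is an admissible triple with equality in Theorem~\ref{local}.
\end{enumerate}

Property (P1) is inherited from the finite stages. So is (P2), because off the diagonal the law of $(\ell_i,\ell_i')$ is at most $\mu_i\times\mu_i$. We have $\tau_p\ge0$ always, and $\tau_p\ge1$ when $p$ is not simple. So \eqref{global} shows that $P_i\to I/3$ and $\E|\tau_p-1|\to0$, which gives (P3) and (P4).

Call a base point as in (P4) \emph{circular} if the level set in Theorem~\ref{local} is a circle rather than one of the points $u,v$. We call $u,v$ its \emph{poles}, and the class carried by the circle its \emph{middle class}. Its \emph{type} is $(i,u;j,v)$, where $\bar\nu_{i,p}=\delta_u$ and $\bar\nu_{j,p}=\delta_v$. At a point which is not circular, all three measures are point masses.

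Two positions $x,x'$ are \emph{oblique} if $0<t(x,x')<1$. Almost surely, $\bar\ell_i$ and $\bar\ell_j$ ($i\ne j$) are oblique if and only if $p$ is circular with middle class $i$ or $j$. Finally, $p$ is \emph{large} if $\lim n_p/d>0$, that is, if $\{p\}$ has positive probability. There are at most countably many large points.

\begin{lemma}\label{types}
Outside a null set, the circular points have only countably many types.
\end{lemma}

\begin{proof}
Consider the points with middle class $3$. Only countably many projective lines $x^\perp$ have positive measure for the nonatomic part of $\bar\mu_2$. By (P1) and Fubini's theorem, almost surely on the event $\bar\ell_1\perp\bar\ell_2$, one of these two positions is an atom of its law. So we may fix one pole $u$, say that of class $1$. Then $\bar\ell_2$ and $\bar\ell_3$ differ from $u$, and have the same image under projection from $u$. Almost surely, two independent variables can agree only at an atom. This leaves countably many choices for $\bar W_p$, which determines the other pole.
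\end{proof}

\begin{proposition}\label{large}
Almost every circular point is large.
\end{proposition}

\begin{proof}
Fix a type, say $(1,u;2,v)$, and $\epsilon>0$. Let $W$ be the plane spanned by $u$ and $v$, and let $B=\{x\in\PP(W):\epsilon\le t(x,u)\le1-\epsilon\}$. Let $T_0$ be the set of circular points of this type whose circle lies in $B$. By Lemma~\ref{types} it suffices to show that almost every point of $T_0$ is large. We may assume $\Pr(T_0)>0$.

\emph{Step 1: a minimal closed system.} For a triple $K=(K_1,K_2,K_3)$ of Borel subsets of $\PP(W)$, let $T(K)$ be the set of circular points with $\bar\nu_{i,p}(K_i)=1$ for all $i$. Say $K$ is \emph{closed} if the following hold up to null sets: $T_0\subseteq T(K)$, and $p\in T(K)$ whenever $\bar\ell_i\in K_i$ and $\bar\ell_j\in K_j$ are oblique for some $i\ne j$. The triple with all $K_i=\PP(W)$ is closed, and countable intersections of closed triples are closed. So we may choose a closed $K$ minimizing $\sum\bar\mu_i(K_i)$. Put $T=T(K)$.

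We claim there is $\eta>0$ such that, for each $i$ and $\bar\mu_i$-almost every $x\in K_i$, some $j\ne i$ satisfies
\begin{equation}\label{partner}
\bar\mu_j\{x'\in K_j:\eta\le t(x,x')\le1-\eta\}\ge\eta.
\end{equation}
Suppose first that almost every point of $T$ has poles $\{u,v\}$. Then the triple $(\{u\},\{v\},K_3\cap B)$ is closed, so it agrees with $K$ up to null sets. Its three sets have positive measure, and the claim follows. Otherwise, by Lemma~\ref{types}, a type with a different pair of poles $\{u',v'\}$ has positive probability in $T$. These two antipodal pairs are disjoint, so every $x$ is at a uniformly positive distance from one of the pairs. That pair consists of atoms of two different classes, lying in the corresponding sets $K_j$. One of these classes differs from $i$, which proves the claim.

\emph{Step 2: rescaling transversally to $W$.} Choose an internal set $U$ of lines which agrees, up to a null set, with the set of lines of class $i$ with position in $K_i$, for $i=1,2,3$. Fix $0<\theta<\min(\eta,\Pr(T_0))$.

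At each finite stage, represent each line by a unit vector $(x_\ell,y_\ell)\in W\oplus W^\perp$, and identify $W^\perp$ with $\C$. Let $\rho\ge0$ be the least number for which some linear functional $\lambda$ on $W$ satisfies
$$\mu\{\ell\in U:|y_\ell-\lambda(x_\ell)|>\rho\}\le\theta.$$
The minimum exists because $U$ is finite at each stage.

Suppose $\rho=0$ on a set of stages in the ultrafilter. The lines with $y_\ell=\lambda(x_\ell)$ pass through one point $p_0$. For $p\in T_0$ we almost surely have $\ell_1,\ell_2\in U$, and $p=p_0$ if both satisfy this equation. So $\Pr(T_0\setminus\{p_0\})\le\theta$, and $p_0$ is large. Since $\theta$ is arbitrarily small, it is enough to rule out the remaining case $\rho>0$.

In that case choose an optimal $\lambda$ at each stage, and put
$$z_\ell=\lim\frac{y_\ell-\lambda(x_\ell)}\rho\in\C\cup\{\infty\}.$$
We now write $x_\ell$ for its limit, which for almost every $\ell\in U$ is a unit vector spanning $\bar\ell$. The set $G=\{\ell\in U:|z_\ell|>1\}$ has $\mu(G)\le\theta$. We will find $\xi\in W$ with
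\begin{equation}\label{goal}
z_\ell=\langle x_\ell,\xi\rangle\quad\text{for almost every }\ell\in U.
\end{equation}
Then, along the ultrafilter, the functional $\lambda+\rho\langle\,\cdot\,,\xi\rangle$ satisfies the defining condition with $\rho/2$ in place of $\rho$. This contradiction will finish the proof.

\emph{Step 3: $z$ is bounded.} Abbreviate $x_i=x_{\ell_i}$ and $z_i=z_{\ell_i}$. The lines $\ell_1,\ell_2,\ell_3$ are concurrent, so before taking limits we have
\begin{equation}\label{dep}
z_1\,x_2\wedge x_3+z_2\,x_3\wedge x_1+z_3\,x_1\wedge x_2=0.
\end{equation}
Let $H$ be the set of lines in $U$ of class $i$ with $|z_\ell|>2/\sqrt\eta$. Consider the event that $\ell_i\in H$ and that, for some $j\ne i$, we have $\bar\ell_j\in K_j$ and $\eta\le t(\bar\ell_i,\bar\ell_j)\le1-\eta$. By \eqref{partner} and (P1) it has probability at least $\eta\mu_i(H)$.

On this event $p\in T$, and the values of $t$ on the three pairs of positions are $0$, $t_0$, $1-t_0$, with $\eta\le t_0\le1-\eta$. So the three wedge products have norms in $[\sqrt\eta,1]$. By \eqref{dep}, one of the two lines other than $\ell_i$ lies in $G$. By (P1) the event therefore has probability at most $\theta\mu_i(H)$. Since $\theta<\eta$, we get $\mu_i(H)=0$.

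\emph{Step 4: dependence on class and position only.} Let $\zeta\colon U\to W$ be any essentially bounded measurable function with $\zeta_\ell\in\bar\ell$. Put
$$D(\zeta)=\int_{p\in T}\bigl|\zeta_{\ell_k}-\Pi_{\bar\ell_k}(\zeta_{\ell_i}+\zeta_{\ell_j})\bigr|^2\,d\Pr\ \ge0,$$
where $k$ is the middle class of $p$. Expand the square. The term $\langle\Pi_{\bar\ell_k}\zeta_{\ell_i},\zeta_{\ell_j}\rangle$ integrates to zero. Indeed the conditional mean of $\Pi_{\bar\ell_k}$ is $P(\bar\nu_{k,p})$, which by Theorem~\ref{local} is a combination of the projections onto the two poles. Since $t(\bar\ell_k,\bar\ell_i)+t(\bar\ell_k,\bar\ell_j)=1$, the remaining terms add up to $\phi(\ell_k,\ell_i)+\phi(\ell_k,\ell_j)$, where
$$\phi(\ell,\ell')=t(\bar\ell,\bar\ell')\bigl(|\zeta_\ell|^2+|\zeta_{\ell'}|^2\bigr)-2\re\langle\zeta_\ell,\zeta_{\ell'}\rangle.$$
This function is symmetric, and these two pairs are exactly the oblique ones. As $K$ is closed, (P1) gives
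\begin{equation}\label{dirichlet}
D(\zeta)=\sum_{i<j}\iint\phi(\ell,\ell')\,d\mu_i(\ell)\,d\mu_j(\ell'),
\end{equation}
where the integral is over the pairs in $U$ with oblique positions.

Now take $\zeta_\ell=\overline{z_\ell}\,x_\ell$. For $\xi\in W$, the equation $z_\ell=\langle x_\ell,\xi\rangle$ is equivalent to $\zeta_\ell=\Pi_{\bar\ell}\,\xi$. For $p\in T$, relation \eqref{dep} says that one vector $\xi$ satisfies this for all of $\ell_1,\ell_2,\ell_3$. The poles are orthogonal, so this vector is $\zeta_{\ell_i}+\zeta_{\ell_j}$. Hence $D(\zeta)=0$.

Let $g_i(x)$ be the conditional mean of $\zeta_\ell$ over lines of class $i$, given $\bar\ell=x$. Regard $g$ as a function on $U$. The domain of integration in \eqref{dirichlet} depends only on positions, so the terms $\langle\zeta_\ell,\zeta_{\ell'}\rangle$ contribute equally to $D(\zeta)$ and $D(g)$. By \eqref{partner},
$$0\ge D(\zeta)-D(g)\ge\eta^2\int_U|\zeta-g|^2\,d\mu.$$
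So $\zeta=g$ almost everywhere on $U$.

\emph{Step 5: linearity.} For almost every $p\in T$, of type $(i,u_p;j,v_p)$, put $\xi_p=g_i(u_p)+g_j(v_p)$. By Step 4, $g_l(x)=\Pi_x\xi_p$ for $\bar\nu_{l,p}$-almost every $x$, for $l=1,2,3$. Let $\xi=g_1(u)+g_2(v)$, and let
$$K_l'=\{x\in K_l:g_l(x)=\Pi_x\xi\}.$$
Then $T_0\subseteq T(K')$ up to a null set. Suppose $\bar\ell_i\in K_i'$ and $\bar\ell_j\in K_j'$ are oblique. Almost surely $p\in T$, and $\xi_p$ and $\xi$ have the same projections onto two distinct points of $\PP(W)$. So $\xi_p=\xi$, and $p\in T(K')$. Thus $K'$ is closed. By minimality it agrees with $K$ up to null sets, which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the Riemann--Hurwitz formula, three pairwise coprime binary forms of degree $n\ge1$ with sum zero have at least $n+2$ distinct roots. Restricting to a general line, we see that an essential triple has at least $d+2$ lines. At most $3d/4$ of them have multiplicity four or more. So in the limit the lines of multiplicity at most three have $\mu$-measure at least $1/4$.

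Let $m_0\le3$ be the least multiplicity that occurs with positive measure. Choose a class $i$ in which the set $\Lambda$ of lines of multiplicity $m_0$ has positive measure. A single line of $\Lambda$ has measure zero, since $d\to\infty$.

Almost surely $n_p\ge2m_0$. Indeed, suppose $n_p<2m_0$. If a line of multiplicity less than $m_0$ passes through $p$, it is chosen with conditional probability at least $1/6$, so such points form a null set. Otherwise each class has just one line through $p$. Then $3\ge n_p+2$, so $p$ is simple, and these points also form a null set.

Let $Z$ be the event in (P2): $\ell_i\in\Lambda$, $\ell_i'\ne\ell_i$, and $\bar\ell_i'=\bar\ell_i$. By (P2) and (P3),
\begin{equation}\label{upper}
\Pr(Z)\le\int_\Lambda\bar\mu_i(\{\bar\ell\})\,d\mu_i\le\tfrac13\mu_i(\Lambda).
\end{equation}

Every large point $p_0$ satisfies (P4), so some $\bar\nu_{j,p_0}$ is a point mass. By (P3), $\lim n_{p_0}/d\le1/3$. This limit is the conditional probability of $p=p_0$, given a line $\ell_i$ through $p_0$. Only countably many lines join two large points, so almost every line of $\Lambda$ contains at most one. Hence
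$$\Pr(\ell_i\in\Lambda,\ p\text{ large})\le\tfrac13\mu_i(\Lambda).$$
If $p$ is not large, then by Proposition~\ref{large} it is almost surely not circular, so $\bar\ell_i'=\bar\ell_i$. Given $p$ and $\ell_i\in\Lambda$, the probability that $\ell_i'\ne\ell_i$ is $1-\lim m_0/n_p\ge1/2$. Therefore
\begin{equation}\label{lower}
\Pr(Z,\ p\text{ not large})\ge\tfrac12\bigl(\mu_i(\Lambda)-\Pr(\ell_i\in\Lambda,\ p\text{ large})\bigr)\ge\tfrac13\mu_i(\Lambda).
\end{equation}

So equality holds throughout \eqref{upper} and \eqref{lower}. This has three consequences. Almost every line of $\Lambda$ has its position at an atom of $\bar\mu_i$. The event that $\ell_i\in\Lambda$ and $p$ is large has positive probability. And $\Pr(Z,\ p\text{ large})=0$.

By the first two, there are a large point $p_0$ and a position $w$ such that the lines of $\Lambda$ through $p_0$ with position $w$ have positive measure. With positive probability $p=p_0$ and $\ell_i,\ell_i'$ are two distinct lines from this set. This contradicts the third.
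\end{proof}

\section{Multinets and resonance varieties}\label{conseq}

\begin{proof}[Proof of Theorem~\ref{equiv}]
Consider a pencil as in (iii). The lines of any two of the $k$ fibers are not concurrent, for otherwise every member of the pencil would be a cone with the same vertex. So Theorem~\ref{main} applies. By \cite[Lemma~3.2]{FY}, blowing up each base point once resolves the pencil to a morphism onto $\CP^1$. The exceptional curve over a simple base point is a section of this morphism. Thus the finite part of its Stein factorization has degree one, and all its fibers are connected. Every member of the pencil is smooth at a simple base point, so none is a proper power.

The pencil is therefore of Ceva type in the sense of \cite{FY}, that is, connected with at least three completely reducible fibers. By \cite[Proposition~3.7]{FY} the $k$ fibers, with their multiplicities, define a multinet. So (iii) implies (ii). By \cite[Corollary~3.12]{FY}, (ii) implies (i) and (i) implies (iii).

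Finally, by \cite[Theorem~3.11]{FY} the classes of any multinet on $\LL$, taken with their multiplicities, are fibers of one pencil. So the multinet has at least $cd^2$ simple base points. Each of them lies on a line of multiplicity one from every class, and a line contains at most $d$ base points.
\end{proof}

We record two applications. Both need only Theorem~\ref{one}. A multinet on concurrent lines is a $(k,1)$-net, so that case is not an exception.

\begin{corollary}
Suppose $\LL$ supports a $(k,d)$-multinet. Then over any field the Orlik--Solomon algebra of $\LL$ has a $(k-1)$-dimensional isotropic subspace in degree one.
\end{corollary}

\begin{proof}
This is \cite[Theorem~2.4]{FY} and the remark following it. That remark requires each class to contain a line whose multiplicity is nonzero in the field, and each class contains a line of multiplicity one.
\end{proof}

\begin{corollary}\label{milnor}
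If a central complex hyperplane arrangement supports two distinct multinets with $k=3$ and $m\equiv1$, then its Milnor fiber is not $1$-formal.
\end{corollary}

\begin{proof}
Suciu \cite[Theorem~1.2]{Su} proves this under the further hypothesis that one of the multinets has a base point of multiplicity one. Passing to a general plane section shows that this hypothesis always holds.
\end{proof}

\begin{example}\label{monomial}
The fibers $x^r(y^r-z^r)$, $y^r(z^r-x^r)$, $z^r(x^r-y^r)$ define a $(3,2r)$-multinet \cite[Example~4.6]{FY}. The three coordinate points have $n_p=r$, and the other $r^2=d^2/4$ base points are simple. So the best constant in Theorem~\ref{main} is at most $1/4$, even for arbitrarily large $d$. We know of no multinet with a smaller proportion of simple base points. We have not been able to decide whether $1/4$ is the true constant.
\end{example}

\end{document}
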